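\documentclass[aps,pra,onecolumn,10pt,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket,hyperref}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Hil}{\mathcal{H}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\begin{document}

\title{When weak symmetries of quantum maps force strong symmetries of their Hamiltonian dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An open quantum evolution is often realized by coupling the system to an environment through a fixed Hamiltonian. It has been argued that a \textit{weak} symmetry of the evolution then forces a \textit{strong} symmetry of the Hamiltonian, at least after a redundant environment term is removed. We determine exactly for which point spectra this is true. If the energy gaps are non-degenerate, the implication holds for every group, with no minimality assumption and also in infinite dimensions. Conversely, every spectrum with a repeated gap admits a counterexample that no redundant term explains. A qubit and a qutrit already give a minimal dilation of a phase-covariant evolution with no conserved total charge. We also prove a stable version of the implication, in which approximate covariance during a finite time gives an approximate strong symmetry at all times. Next, we show that breaking the symmetry can reduce the dimension of the environment by an unbounded factor, even for Pauli channels. Finally, for an arbitrary Hamiltonian of dimension $D$, we derive a conservation law from the covariance of correlation functions with $O(D\log D)$ times, and show that $D/2-2$ times are not enough.
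\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
A non-unitary evolution of a quantum system can be obtained from a unitary evolution of the system together with an \textit{environment} \cite{Stinespring}. Such \textit{physical dilations} underlie microscopic models of dissipation and quantum simulations of open systems, for instance through collision models \cite{Ciccarello}. One evolution has many dilations, so it is natural to ask which of its properties they must all inherit.

Symmetry is a basic case. A covariant, or \textit{weakly symmetric}, quantum map need not conserve any observable of the system \cite{Buca,Albert}. A symmetry of the joint unitary dynamics is instead \textit{strong}, and it comes with a conservation law. A strong symmetry and an invariant state of the environment always give a covariant map (see, e.g., Ref.~\cite{Colla}). Moreover, every single covariant map has \textit{some} symmetric dilation \cite{Scutaru,Keyl,Marvian}.

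Cattaneo asked whether \textit{every} dilation of a covariant evolution must be symmetric \cite{Cattaneo1}. The main result of that work states that this is so for finite-dimensional dilations driven by a Hamiltonian, on the subspace explored by the dynamics. It assumes that the dilation is minimal, or becomes minimal on a fixed subspace. Its key step is the \textit{stationary covariance property}, which says that the group representation on the environment does not depend on time. In a later paper \cite{Cattaneo2}, Cattaneo pointed out an exception: one can add a free Hamiltonian of the environment that commutes with the interaction, which produces a \textit{trivial rotating phase}. Stationarity up to this phase is then taken as an assumption. To our knowledge, it has remained open when the assumption holds and whether other exceptions exist. The extension to infinite dimensions was also left open in Ref.~\cite{Cattaneo1}.

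In this work we settle these questions for Hamiltonians with pure point spectrum. The unconditional statement turns out to be false, even for minimal dilations and even up to rotating phases. We replace it with a dichotomy: \textit{a spectrum turns weak symmetries into strong ones if and only if its gaps are non-degenerate}. We then prove three further results. The first is a stability bound that is uniform in time. The second bounds, from above and below, the environment dimension needed to restore a broken symmetry. The third is a conservation law that needs no spectral assumption.

Several of our tools are borrowed. Non-degenerate gaps and time averages are standard in the theory of equilibration \cite{Reimann,Linden}. The reconstruction of a dilation from a positive kernel, or from multi-time correlations, goes back to Refs.~\cite{Evans,Accardi}; see Ref.~\cite{Owari} for a related identification problem. Square-root continuity of the dilation of a single channel was proved in Ref.~\cite{Kretschmann}.

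Sec.~\ref{sec:background} fixes the notation and Sec.~\ref{sec:defining} states the problem. The results are in Sec.~\ref{sec:results} and the examples in Sec.~\ref{sec:examples}. We conclude in Sec.~\ref{sec:conclusions}.

\section{Background and formalism}
\label{sec:background}
The Hilbert spaces $\Hil_S$ and $\Hil_E$ of the system and the environment are separable, and they may be infinite-dimensional unless we say otherwise. We write $\Hil_{SE}=\Hil_S\otimes\Hil_E$, $d=\dim\Hil_S$ and $\hbar=1$. The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$.

\subsection{Dilated quantum maps}
\begin{definition}[Hamiltonian dilation]
Let $H_I$ be self-adjoint on $\Hil_{SE}$ and let $\ket{\psi_E}$ be a unit vector. Set
\begin{equation}
\iota\ket{\varphi}=\ket{\varphi}\otimes\ket{\psi_E},\qquad U_I(t)=e^{-iH_It},\qquad V(t)=U_I(t)\,\iota .
\end{equation}
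We call $(H_I,\ket{\psi_E})$ a \textit{Hamiltonian dilation} of the map $\phi(t)[\rho]=\Tr_E[V(t)\rho V^\dagger(t)]$, whose dual is $\phi^\dagger(t)[A]=V^\dagger(t)(A\otimes\I)V(t)$.
\end{definition}
As in Ref.~\cite{Cattaneo1}, $\Sigma_\parallel$ denotes the closed span of all the vectors $V(t)\ket{\varphi}$, $t\in\R$. In finite dimensions, the dilation is \textit{minimal} at time $t$ if $\dim\Hil_E$ equals the Kraus rank of $\phi(t)$. A mixed state of the environment is covered by including a purifying system in $\Hil_E$, except in \textbf{Proposition 6}, where we treat it directly.

\begin{definition}[Active spectrum]
Let $P_a$ be the projector on the eigenspace of $H_I$ with eigenvalue $E_a$, and let $V_a=P_a\iota$. The dilation is \textit{pure point} if $\sum_aV_a=\iota$ strongly. Its \textit{active spectrum} is the finite or countable set $\Lambda=\{E_a:V_a\neq0\}$.
\end{definition}
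In this case $V(t)=\sum_ae^{-iE_at}V_a$. Every finite-dimensional dilation is pure point.

\subsection{Symmetries of maps and dilations}
Fix a group $G$ and a unitary representation $\pi_S$ on $\Hil_S$. We write $A^g=\pi_S(g)A\pi_S^\dagger(g)$.

\begin{definition}[Weak symmetry]
A linear map $M$ on $\mathcal{B}(\Hil_S)$ is \textit{covariant} if $M[A^g]=M[A]^g$ for all $A$ and $g$. The evolution is \textit{weakly symmetric} if $\phi^\dagger(t)$ is covariant for all $t\geq0$.
\end{definition}

\begin{definition}[Strongly symmetric dilation]
The dilation is \textit{strongly symmetric} if there is a unitary representation $\pi_E$ on $\Hil_E$ such that $U_g=\pi_S(g)\otimes\pi_E(g)$ satisfies
\begin{equation}
\label{eqn:strong}
U_gV(t)=V(t)\pi_S(g)\qquad\forall g\in G,\ \forall t\in\R .
\end{equation}
\end{definition}
Setting $t=0$ and using $U_I(t)V(s)=V(t+s)$, we see that Eq.~\eqref{eqn:strong} is equivalent to
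\begin{equation}
\pi_E(g)\ket{\psi_E}=\ket{\psi_E},\qquad [U_g,U_I(t)]\big|_{\Sigma_\parallel}=0 .
\end{equation}
These are the conclusions of Propositions 1--3 of Ref.~\cite{Cattaneo1}.

We will use the following version of the covariant dilation theorem for a family of operators. It is known \cite{Scutaru,Keyl,Evans,Haapasalo}, and we recall its proof in Appendix~\ref{app:kolmogorov}.

\begin{thm}[Covariant families]
Let $X_i:\Hil_S\to\Hil_{SE}$ be any family of bounded operators. There is a unitary representation $\pi_E$ with $U_gX_i=X_i\pi_S(g)$ for all $i$ and $g$ if and only if all the maps $A\mapsto X_i^\dagger(A\otimes\I)X_j$ are covariant. If $\pi_S$ is strongly continuous, $\pi_E$ can be chosen strongly continuous.
\end{thm}

\section{Defining the problem}
\label{sec:defining}
Following Ref.~\cite{Cattaneo2}, we say that a self-adjoint $K$ on $\Hil_E$ generates a \textit{trivial rotating phase} if $\I\otimes e^{-iKs}$ commutes with $U_I(t)$ for all $s,t$. Subtracting $\I\otimes K$ from $H_I$ does not change $\phi(t)$. Our questions are: \textit{Which Hamiltonian dilations of a weakly symmetric evolution must be strongly symmetric? Is every failure due to a trivial rotating phase? What does it cost to restore the symmetry?} The answers rest on the following notion.

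\begin{definition}[Resonance]
A level $E_a\in\Lambda$ is \textit{non-resonant} if, for all levels in $\Lambda$,
\begin{equation}
E_a-E_b=E_{a'}-E_{b'}\neq0\quad\Longrightarrow\quad (a',b')=(a,b).
\end{equation}
The set $\Lambda$ is \textit{non-resonant} if all its levels are, and \textit{resonant} otherwise.
\end{definition}
The levels themselves may have any degeneracy. For finite $\Lambda$, resonances are given by finitely many linear equations. They are removed by an arbitrarily small shift of the levels, which preserves the spectral projectors and hence the symmetries of $H_I$. Non-resonance is therefore generic also among symmetric Hamiltonians.

\section{Results}
\label{sec:results}
We treat time-independent Hamiltonians first, and then draw the consequences for collision models and driven dilations. The longer proofs are collected in Appendix~\ref{app:proofs}.

\subsection{Time-independent Hamiltonian evolution}
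\subsubsection{The spectral dichotomy}
We begin by identifying what a strong symmetry requires beyond a weak one.

\begin{prop}[Two-time criterion]
A Hamiltonian dilation, with any spectrum, is strongly symmetric if and only if the maps
\begin{equation}
M_{s,t}[A]=V^\dagger(s)(A\otimes\I)V(t)
\end{equation}
are covariant for all $s,t\in\R$.
\end{prop}
\begin{proof}
Apply \textbf{Theorem 1} to the family $\{V(t)\}$.
\end{proof}

A weak symmetry concerns only the diagonal $M_{t,t}=\phi^\dagger(t)$. Our main result says when the diagonal is enough.

\begin{prop}[Non-resonant levels inherit the symmetry]
Take a pure point dilation of a weakly symmetric evolution. There is a unitary representation $\pi_E$, strongly continuous if $\pi_S$ is, such that $\pi_E(g)\ket{\psi_E}=\ket{\psi_E}$ and
\begin{equation}
U_gV_a=V_a\pi_S(g)\qquad\text{for all $g$ and every non-resonant level }E_a .
\end{equation}
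In particular, if $\Lambda$ is non-resonant, the dilation is strongly symmetric.
\end{prop}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

Time averages of $\phi^\dagger(t)$ isolate the maps $V_a^\dagger(\,\cdot\otimes\I)V_b$ with $a\neq b$. They cannot separate those with $a=b$, which all have zero frequency. The proof recovers the covariance of the latter from the initial condition $V(0)=\iota$.

No minimality is assumed, $G$ is arbitrary, and $H_I$ may be unbounded (see \textbf{Example 2}). If $\Lambda$ is non-resonant and $\pi_S(g)=e^{-igJ_S}$, Stone's theorem gives $\pi_E(g)=e^{-igJ_E}$. Then $V^\dagger(t)U_gV(t)=\pi_S(g)$ for all $t$, so the whole probability distribution of $J_S\otimes\I+\I\otimes J_E$ is conserved, for every initial state of the system.

The hypothesis cannot be weakened for any group or any spectrum.

\begin{prop}[Every resonance allows symmetry breaking]
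Let $d<\infty$, and suppose that $\pi_S(g_0)$ is not a multiple of the identity. Let $\Lambda\subset\R$ be any finite or countable resonant set. There is a pure point dilation with active spectrum $\Lambda$, finite-dimensional if $\Lambda$ is finite, such that:
\begin{enumerate}
\item[(i)] $\phi(t)$ is a depolarizing channel for all $t$, so it is weakly symmetric;
\item[(ii)] no unitary of the form $\pi_S(g_0)\otimes W$ commutes with all the $U_I(t)$ on $\Sigma_\parallel$;
\item[(iii)] every trivial rotating phase acts as a global phase on $\Sigma_\parallel$, so removing it does not make the dilation strongly symmetric.
\end{enumerate}
\end{prop}
\begin{proof}
See Appendix~\ref{app:converse}.
\end{proof}

\textbf{Propositions 2} and \textbf{3} form the dichotomy announced in Sec.~\ref{sec:intro}. The dilations built for \textbf{Proposition 3} are not minimal, but \textbf{Example 1} shows that minimality does not prevent the failure.

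\subsubsection{Approximate symmetries}
In practice, covariance can be checked only approximately and for a finite time. Let $d<\infty$, let $\ket{\Omega}=d^{-1/2}\sum_j\ket{jj}$ and $\Pi=\ket{\Omega}\!\bra{\Omega}$, and let $C(t)=(\phi(t)\otimes\mathrm{id})[\Pi]$ be the Choi state. With $r_g=\pi_S(g)\otimes\overline{\pi_S(g)}$, we measure the violation of covariance by
\begin{equation}
\epsilon_g=\left(\frac1T\int_0^T\|r_gC(t)r_g^\dagger-C(t)\|_2^2\,dt\right)^{1/2}.
\end{equation}

\begin{prop}[Stability, uniformly in time]
Let $\Lambda$ be non-resonant with $2\leq m<\infty$ levels, and let $\delta$ be the smallest distance between distinct elements of $\{E_a-E_b\}_{a,b}$. Take $T\geq4\pi/\delta$, and add unused levels to the environment if needed, so that $\dim\Hil_E\geq md^2$. Then there is a unitary representation $\pi_E$ such that
\begin{equation}
\label{eqn:stable}
\sup_{t\in\R}\|U_gV(t)-V(t)\pi_S(g)\|\leq md\sqrt{2\epsilon_g}\qquad\forall g\in G .
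\end{equation}
The exponent $1/2$ of $\epsilon_g$ is optimal.
\end{prop}
\begin{proof}
See Appendix~\ref{app:stability}.
\end{proof}

\subsubsection{The cost of restoring the symmetry}
If a dilation breaks the symmetry, we may look for another one. The theorems for a single map \cite{Keyl,Marvian} do not provide one time-independent Hamiltonian for the whole evolution. Proposition 6 of Ref.~\cite{Cattaneo1} does, but it starts from a dilation that is already symmetric on $\Sigma_\parallel$.

\begin{prop}[Dimension of symmetric dilations]
(i) Let $d<\infty$. If a weakly symmetric evolution has a pure point dilation with $m<\infty$ active levels, then it has a strongly symmetric Hamiltonian dilation with the same active spectrum and $\dim\Hil_{E'}\leq md^2$. Its Hamiltonian commutes with $U_g$ on all of $\Hil_S\otimes\Hil_{E'}$.

(ii) For any number of qubits, with total dimension $d$, there is a time-dependent Pauli channel that has a finite-dimensional Hamiltonian dilation with environment $\Hil_E$, $\dim\Hil_E\geq3$, while every Hamiltonian dilation that is strongly symmetric under the Pauli group satisfies
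\begin{equation}
\label{eqn:cost}
\dim\Hil_{E'}-1\geq\frac{d-1}{4}\,(\dim\Hil_E-1).
\end{equation}
\end{prop}
\begin{proof}
See Appendix~\ref{app:twirl} for (i) and \textbf{Example 3} for (ii).
\end{proof}
Since $m\leq d\dim\Hil_E$, the worst-case overhead of imposing the symmetry is at least of order $d$ and at most $d^3$.

\subsubsection{Arbitrary spectrum, mixed state of the environment}
For a resonant Hamiltonian, a conservation law can still be inferred from the system alone if we use more than one time. Let $D=\dim\Hil_{SE}<\infty$, let $\rho_E$ be any initial state of the environment, and set $A(t)=U_I^\dagger(t)(A\otimes\I)U_I(t)$. We call the dynamics \textit{$n$-time covariant} if
\begin{equation}
\label{eqn:multi}
\Tr_E\!\big[(\I\otimes\rho_E)A_1^g(t_1)\cdots A_n^g(t_n)\big]
=\Big(\Tr_E\!\big[(\I\otimes\rho_E)A_1(t_1)\cdots A_n(t_n)\big]\Big)^g
\end{equation}
for all $g$, all system operators $A_j$ and all $0\leq t_1\leq\dots\leq t_n$. The case $n=1$ is the weak symmetry.

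\begin{prop}[Conserved quantity from multi-time covariance]
Let $\pi_S(g)=e^{-igJ_S}$, and suppose that Eq.~\eqref{eqn:multi} holds for some $n\geq4D\log_2D+8D+1$. Then there are a projector $q$ and a Hermitian operator $J_E$ on $\Hil_E$ such that $q\rho_E=\rho_E$, $[H_I,\I\otimes q]=0$ and
\begin{equation}
\label{eqn:noether}
[H_I,\,J_S\otimes\I+\I\otimes J_E]\,(\I\otimes q)=0 .
\end{equation}
The conclusion can fail for $n=D/2-2$, for every even $D\geq6$.
\end{prop}
\begin{proof}
See Appendix~\ref{app:multi}, and \textbf{Example 4} for the last claim.
\end{proof}
Here $J_E$ acts on the physical environment, with no purification. If $\rho_E$ has full rank, as a thermal state does, then $q=\I$ and the conservation law holds on the whole space.

\subsection{Short-time collision models}
Consider a finite-dimensional collision model with the usual condition $\iota^\dagger H_I\iota=0$. Its limiting generator is proportional to $A\mapsto L^\dagger(A\otimes\I)L-\frac12\{L^\dagger L,A\}$, with $L=H_I\iota$ \cite{Ciccarello,Cattaneo1}. If the jump operators $(\I\otimes\bra{k})L$ are traceless, the generator determines its first term uniquely \cite{Gorini}. That term is then covariant whenever the generator is \cite{Holevo,Colla}, and \textbf{Theorem 1} for the family $\{\iota,L\}$ gives $[U_g,H_I]=0$ on $\Hil_S\otimes\ket{\psi_E}$.

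The generator does not depend on the block of $H_I$ on $\Hil_S\otimes\ket{\psi_E}^\perp$. Accordingly, the symmetry need not extend to the order-2 Krylov subspace proposed in Ref.~\cite{Cattaneo1}, as \textbf{Example 1} shows. Suppose instead that the exact collision map is covariant for all durations in some interval. By analyticity it is then covariant at all times, and \textbf{Proposition 2} applies.

\subsection{Time-dependent Hamiltonian}
With arbitrary driving, Eq.~\eqref{eqn:strong} cannot be forced. Multiplying $U_I(t)$ on the left by $\I\otimes W(t)$, for any smooth unitary $W(t)$ with $W(0)=\I$, preserves $\phi(t)$ and conjugates $\pi_E$ by $W(t)$.

For driving with period $\tau$, a stroboscopic statement survives. Suppose that $U_I(\tau)=\sum_ae^{-iE_a\tau}P_a$, and that the active quasienergies are non-resonant modulo $2\pi/\tau$. If $\phi(n\tau)$ is covariant for all integers $n\geq0$, then Eq.~\eqref{eqn:strong} holds at all times $t=n\tau$. The proof is that of Appendix~\ref{app:main}, with the time integral replaced by an average over $n$.

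\section{Examples}
\label{sec:examples}

\subsection*{Example 1: A minimal dilation without a conserved charge}
Take a qubit with $J_S=\ket{\uparrow}\!\bra{\uparrow}$ and $\pi_S(g)=e^{-igJ_S}$. The environment is a qutrit prepared in $\ket{0}$, and
\begin{equation}
\sqrt2\,H_I=\sigma^-\otimes B+\sigma^+\otimes B^\dagger+\I\otimes X,\qquad
B=\ket{1}\!\bra{0}+\ket{0}\!\bra{2},\qquad X=\ket{1}\!\bra{2}+\ket{2}\!\bra{1}.
\end{equation}
On each of the ordered triples $(\ket{\uparrow0},\ket{\downarrow1},\ket{\downarrow2})$ and $(\ket{\downarrow0},\ket{\uparrow2},\ket{\uparrow1})$, $H_I$ is the $x$ component of a spin $1$. Hence $\Sigma_\parallel=\Hil_{SE}$, the spectrum $\Lambda=\{-1,0,1\}$ is resonant, and
\begin{equation}
\begin{gathered}
V(t)=f\,\I\otimes\ket{0}+\sigma^-\otimes\ket{\xi_-}+\sigma^+\otimes\ket{\xi_+},\qquad f=\cos^2\tfrac t2,\\
\ket{\xi_-}=-\tfrac{i}{\sqrt2}\sin t\ket{1}-\sin^2\tfrac t2\ket{2},\qquad
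\ket{\xi_+}=-\tfrac{i}{\sqrt2}\sin t\ket{2}-\sin^2\tfrac t2\ket{1}.
\end{gathered}
\end{equation}
At each time $\braket{\xi_-|\xi_+}=0$ and $\braket{\xi_\pm|\xi_\pm}=1-f^2$. Therefore
\begin{equation}
\label{eqn:ex1}
\phi(t)[\rho]=f^2\rho+(1-f^2)\,(\sigma^-\rho\sigma^++\sigma^+\rho\sigma^-).
\end{equation}
This map is phase covariant, and its Kraus rank is $3$ for $t\notin\pi\mathbb{Z}$. The dilation thus meets all the hypotheses of Propositions 1--4 of Ref.~\cite{Cattaneo1}.

\textit{There is no conserved charge.} The equation $[H_I,J_S\otimes\I+\I\otimes J_E]=0$ requires $[J_E,B]=B$, $[J_E,B^\dagger]=-B^\dagger$ and $[J_E,X]=0$. By the first two relations, $J_E$ commutes with $B^\dagger B=\I-\ket{1}\!\bra{1}$ and $BB^\dagger=\I-\ket{2}\!\bra{2}$. So it is diagonal, with entries $j_1=j_0+1$ and $j_2=j_0-1$. The third relation requires $j_1=j_2$, a contradiction.

\textit{No Hamiltonian dilation of Eq.~\eqref{eqn:ex1} with a qutrit is strongly symmetric.} Any dilation has the form $V'(t)=\I\otimes\ket{\chi}+\sigma^-\otimes\ket{\xi'_-}+\sigma^+\otimes\ket{\xi'_+}$, where the three vectors have squared norms $f^2$, $1-f^2$ and $1-f^2$. Under Eq.~\eqref{eqn:strong}, they are eigenvectors of $\pi_E(g)$ with eigenvalues $1$, $e^{-ig}$ and $e^{ig}$. In dimension three, each of them is then confined to a fixed line. Hence $V'(t)\ket{\uparrow}$ stays in a two-dimensional space, and its survival probability has the form $\alpha+\beta\cos\nu t$. But this probability equals $f^2=(3+4\cos t+\cos2t)/8$, again a contradiction.

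In particular, no rotating phase can be removed to restore the symmetry. The same $H_I$ also defines a collision model with a covariant generator. If $\pi_E$ fixed $\ket{0}$ and $U_g$ commuted with $H_I$ on the ranges of $\iota$ and $H_I\iota$, we would have $U_gH_I^r\iota=H_I^r\iota\,\pi_S(g)$ for $r\leq2$. Since $H_I^3=H_I$, this would imply Eq.~\eqref{eqn:strong}, which we have just excluded.

\subsection*{Example 2: An unbounded non-resonant spectrum}
The Jaynes--Cummings Hamiltonian with zero detuning, frequency $\omega$ and coupling $\lambda$ has the levels $\omega x^2+\lambda x$, with $x\in\{0,\pm\sqrt1,\pm\sqrt2,\dots\}$. Let $\omega/\lambda$ be transcendental. Equality of two nonzero gaps then gives $x^2-y^2=x'^2-y'^2$ and $x-y=x'-y'\neq0$, so $(x,y)=(x',y')$. \textbf{Proposition 2} therefore gives a strong symmetry for every pure point dilation of a covariant evolution whose active levels lie in this set, without any truncation.

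\subsection*{Example 3: Symmetry breaking saves environment dimension}
Let $Z_1,\dots,Z_{d-1}$ be the nontrivial tensor products of $\I$ and $\sigma_z$ on a register of qubits. Set $k=2^{d-1}$, $n=k/2$ and $\Hil_E=\C\ket{0}\oplus\C^k$, with $\ket{\psi_E}=\ket{0}$. On $\C^k$ we use the real Hurwitz--Radon matrices \cite{Radon}
\begin{equation}
O_\mu=\sigma_z^{\otimes(\mu-1)}\otimes i\sigma_y\otimes\I^{\otimes(d-1-\mu)},\qquad O_\mu^TO_\nu+O_\nu^TO_\mu=2\delta_{\mu\nu}\I ,
\end{equation}
extended by zero on $\ket{0}$. Since the $Z_\mu$ commute, $W=\I\otimes\ket{0}\!\bra{0}+(d-1)^{-1/2}\sum_\mu Z_\mu\otimes O_\mu$ is unitary.

Let $e^{-iht}$ be a real rotation of $\R^{k+1}$ that turns $n$ orthogonal planes with rationally independent frequencies $\omega_j$. Choose the planes so that $\ket{0}$ has weight $1/n$ in each. Then $e^{-iht}\ket{0}=f(t)\ket{0}+\ket{y(t)}$, with $f(t)=n^{-1}\sum_j\cos\omega_jt$ and $y(t)\in\R^k$. For $H_I=W(\I\otimes h)W^\dagger$ we find
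\begin{equation}
V(t)=f(t)\,\I\otimes\ket{0}+\frac{1}{\sqrt{d-1}}\sum_\mu Z_\mu\otimes O_\mu\ket{y(t)} .
\end{equation}
Because $y(t)$ is real, the vectors $O_\mu\ket{y(t)}$ are orthogonal at each time. We obtain the Pauli channel
\begin{equation}
\phi(t)[\rho]=f^2\rho+\frac{1-f^2}{d-1}\sum_\mu Z_\mu\rho Z_\mu .
\end{equation}

Now take a finite-dimensional, strongly symmetric Hamiltonian dilation of $\phi(t)$, and expand it in Pauli strings as $V'(t)=\sum_PP\otimes\ket{\xi_P(t)}$. Different strings transform with different characters of the Pauli group. By Eq.~\eqref{eqn:strong}, the spaces $\mathcal{E}_P=\mathrm{Span}\{\ket{\xi_P(t)}\}_t$ are therefore mutually orthogonal.

Fix $P=Z_\mu$, for which $\|\xi_P(t)\|^2=(1-f^2)/(d-1)$. The vector $\xi_P(t)$ is a finite sum of oscillating terms. Write its frequencies and the $\omega_j$ as integer combinations of rationally independent numbers $\nu=(\nu_1,\dots,\nu_N)$. Then $\xi_P(t)=\Xi(\nu t)$ for a trigonometric polynomial $\Xi$ on the $N$-torus with values in $\mathcal{E}_P$. Also, $\omega_j=m_j\cdot\nu$ with linearly independent $m_j\in\mathbb{Z}^N$. The line $\nu t$ is dense in the torus, so
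\begin{equation}
(d-1)\|\Xi(\theta)\|^2=1-\Big(\frac1n\sum_j\cos(m_j\cdot\theta)\Big)^2=\frac1n\sum_{j=1}^n(m_j\cdot\theta)^2+O(|\theta|^4).
\end{equation}
Thus $\Xi(0)=0$, and the differential of $\Xi$ at $0$ has real rank $n$. This forces $2\dim\mathcal{E}_P\geq n$. Summing over $\mu$ and adding the identity string gives $\dim\Hil_{E'}\geq1+(d-1)k/4$, which is Eq.~\eqref{eqn:cost}.

\subsection*{Example 4: Many covariant correlation functions without a conservation law}
Take the qubit of \textbf{Example 1}, and let $\sigma_\theta=\pi_S(\theta)\sigma_x\pi_S^\dagger(\theta)$. For $N\geq3$ and $\theta_k=2\pi k/N$, set
\begin{equation}
H_I=\sum_{k=0}^{N-1}(\sigma_{\theta_k}+3k\,\I)\otimes\ket{k}\!\bra{k},\qquad \ket{\psi_E}=\frac{1}{\sqrt N}\sum_k\ket{k}.
\end{equation}
The $D=2N$ eigenvalues $3k\pm1$ are simple and active, so $\Sigma_\parallel=\Hil_{SE}$. The projector $q$ in \textbf{Proposition 6} would have to be the identity. However, for any $J_E$, the $k$th diagonal block of $[H_I,J_S\otimes\I+\I\otimes J_E]$ is $[\sigma_{\theta_k},J_S]\neq0$.

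The correlation function in Eq.~\eqref{eqn:multi} is $N^{-1}\sum_kF(\theta_k)$, where
\begin{equation}
F(\theta)=e^{i\sigma_\theta t_1}A_1e^{i\sigma_\theta(t_2-t_1)}A_2\cdots A_ne^{-i\sigma_\theta t_n}
\end{equation}
is a trigonometric polynomial of degree at most $n+1$. For $n\leq N-2$, the sum equals the average of $F$ over the whole circle. Replacing each $A_j$ with $A_j^g$ turns $F(\theta)$ into $F(\theta-g)^g$, so Eq.~\eqref{eqn:multi} holds.

\section{Conclusions}
\label{sec:conclusions}
We have characterized the point spectra for which a weak symmetry of an open evolution forces a strong symmetry of its Hamiltonian dilation. For non-degenerate gaps, the stationary covariance property of Refs.~\cite{Cattaneo1,Cattaneo2} is a theorem, valid in any dimension (\textbf{Proposition 2}) and stable in finite dimensions (\textbf{Proposition 4}). Any repeated gap allows it to fail in a way that rotating phases do not explain (\textbf{Proposition 3}).

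This failure can be useful for quantum simulation, because a search restricted to symmetric Hamiltonians may miss much smaller dilations (\textbf{Proposition 5}). If the aim is instead to certify a conservation law, multi-time correlations of the system suffice for any finite-dimensional Hamiltonian (\textbf{Proposition 6}).

Three points remain open. For continuous spectra we have only the criterion of \textbf{Proposition 1}. We have not located the worst-case cost of symmetry between the orders $d$ and $d^3$. Finally, we do not know whether the logarithm in \textbf{Proposition 6} is needed.

\appendix

\section{Covariant families of operators}
\label{app:kolmogorov}
We prove \textbf{Theorem 1}. If $\pi_E$ exists, then $X_i^\dagger(A^g\otimes\I)X_j=X_i^\dagger U_g(A\otimes\I)U_g^\dagger X_j=(X_i^\dagger(A\otimes\I)X_j)^g$.

For the converse, consider the closed span of the vectors $(A\otimes\I)X_i\ket{\varphi}$. It is invariant under $\mathcal{B}(\Hil_S)\otimes\I$, so it has the form $\Hil_S\otimes\Hil_0$. Define on it
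\begin{equation}
U_g\,(A\otimes\I)X_i\ket{\varphi}=(A^g\otimes\I)X_i\pi_S(g)\ket{\varphi}.
\end{equation}
By covariance, this rule preserves inner products. It therefore defines a unitary representation, which is strongly continuous if $\pi_S$ is. Moreover $U_g(A\otimes\I)U_g^\dagger=A^g\otimes\I$, so $(\pi_S^\dagger(g)\otimes\I)U_g$ commutes with all system operators and equals $\I\otimes\pi_E(g)$. We extend $\pi_E$ by the identity on $\Hil_0^\perp$ and take $A=\I$.

\section{Proofs of the results in Sec.~\ref{sec:results}}
\label{app:proofs}
Throughout, $M_{ab}[A]=V_a^\dagger(A\otimes\I)V_b$ and $Q_a=\iota^\dagger P_a\iota\geq0$.

\subsection{Proof of Proposition 2}
\label{app:main}
For finite $F\subset\Lambda$, the norm of $(V(t)-\sum_{E_c\in F}e^{-iE_ct}V_c)\ket{\varphi}$ does not depend on $t$, and it tends to zero as $F$ exhausts $\Lambda$. Each matrix element of $\phi^\dagger(t)[A]$ is thus the uniform limit of the corresponding element of $\sum_{E_c,E_{c'}\in F}e^{i(E_c-E_{c'})t}M_{cc'}[A]$. We may therefore take time averages term by term.

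Let $E_a$ be non-resonant and $b\neq a$. In the weak operator topology,
\begin{equation}
M_{ab}[A]=\lim_{T\to\infty}\frac1T\int_0^Te^{-i(E_a-E_b)t}\,\phi^\dagger(t)[A]\,dt .
\end{equation}
Covariance is preserved by linear combinations and weak limits. Hence $M_{ab}$ is covariant, and so is $M_{ba}[A]=M_{ab}[A^\dagger]^\dagger$.

Next we use the initial condition. From $\sum_bV_b=\iota$ and $(A\otimes\I)\iota=\iota A$, we get the weakly convergent sums
\begin{equation}
\label{eqn:sumrule}
\sum_bM_{ab}[A]=Q_aA,\qquad\sum_bM_{ba}[A]=AQ_a .
\end{equation}
The term $M_{aa}$ cancels in their difference:
\begin{equation}
[Q_a,A]=\sum_{b\neq a}\big(M_{ab}[A]-M_{ba}[A]\big).
\end{equation}
So $A\mapsto[Q_a,A]$ is covariant. This means that $Q_a^g-Q_a$ commutes with every operator, i.e., $Q_a^g=Q_a+c\,\I$. The bounded operators $Q_a^g$ and $Q_a$ have the same spectrum, so $c=0$. The maps $A\mapsto Q_aA$ and $A\mapsto AQ_a$ are then covariant. By Eq.~\eqref{eqn:sumrule}, $M_{aa}$ is covariant too.

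Consider the family made of $\iota$ and of the $V_a$ with $E_a$ non-resonant. The associated maps send $A$ to $A$, $Q_aA$, $AQ_a$ or $M_{ab}[A]$, and all of them are covariant. \textbf{Theorem 1} gives $U_gV_a=V_a\pi_S(g)$ and $U_g\iota=\iota\pi_S(g)$. The last relation says that $\pi_E(g)\ket{\psi_E}=\ket{\psi_E}$.

\subsection{Proof of Proposition 3}
\label{app:converse}
\textit{Construction.} Let $E_a-E_b=E_{a'}-E_{b'}\neq0$ with $(a,b)\neq(a',b')$. Then also $\{a,b\}\neq\{a',b'\}$. On $\ell^2(\Lambda)$, take $h=\sum_cE_c\ket{c}\!\bra{c}$ and a unit vector $\ket{x}=\sum_cx_c\ket{c}$ with all $x_c>0$. Let $\mathcal{Y}=\ket{x}^\perp$, and write
\begin{equation}
e^{-iht}\ket{x}=f(t)\ket{x}+\ket{y(t)},\qquad\ket{y(t)}\in\mathcal{Y}.
\end{equation}
The vectors $\ket{u}=\ket{a}/x_a-\ket{b}/x_b$ and $\ket{u'}=\ket{a'}/x_{a'}-\ket{b'}/x_{b'}$ lie in $\mathcal{Y}$. Set $O=\kappa(\ket{u}\!\bra{u}-\ket{u'}\!\bra{u'})\neq0$, with $\kappa>0$ so small that $\|O\|<1$. The resonance gives
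\begin{equation}
\label{eqn:ghost}
\bra{y(t)}O\ket{y(t)}=\kappa\big(|e^{-iE_at}-e^{-iE_bt}|^2-|e^{-iE_{a'}t}-e^{-iE_{b'}t}|^2\big)=0 .
\end{equation}
On the other hand, $\ket{x}$ is cyclic for $h$, so the $\ket{y(t)}$ span a dense subspace of $\mathcal{Y}$. Hence $\bra{y(s)}O\ket{y(t)}\neq0$ for some $s,t$.

Choose a traceless Hermitian operator $Z=\sum_{i=1}^dz_i\ket{i}\!\bra{i}$ with $\|Z\|\leq1$ that does not commute with $\pi_S(g_0)$. Let $\Hil_E=\C\ket{\psi_E}\oplus(\C^d\otimes\Hil_S\otimes\mathcal{Y})$, and define $\Theta:\Hil_S\otimes\ell^2(\Lambda)\to\Hil_{SE}$ by
\begin{equation}
\Theta\ket{\varphi}\ket{x}=\ket{\varphi}\otimes\ket{\psi_E},\qquad
\Theta\ket{\varphi}\ket{y}=\frac{1}{\sqrt d}\sum_i\ket{i}\otimes\Big(\ket{i}\otimes\ket{\varphi}\otimes\sqrt{\I+z_iO}\ket{y}\Big)\quad(y\in\mathcal{Y}).
\end{equation}
This is an isometry because $\sum_iz_i=0$. Pick a real $E_\infty\notin\Lambda$ and set
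\begin{equation}
H_I=\Theta(\I\otimes h)\Theta^\dagger+E_\infty(\I-\Theta\Theta^\dagger).
\end{equation}
Then $V(t)\ket{\varphi}=\Theta(\ket{\varphi}\otimes e^{-iht}\ket{x})$, the active spectrum is $\Lambda$, and $\Sigma_\parallel$ is the range of $\Theta$. The two-time maps are
\begin{equation}
\label{eqn:kernel}
M_{s,t}[A]=\overline{f(s)}f(t)\,A+\Big(\braket{y(s)|y(t)}\Tr A+\bra{y(s)}O\ket{y(t)}\Tr[ZA]\Big)\frac{\I}{d}.
\end{equation}
For $s=t$ the last term vanishes by Eq.~\eqref{eqn:ghost}, which proves (i).

\textit{Product symmetries fix the initial state.} Suppose that a product unitary $w\otimes W$ commutes with all the $U_I(t)$ on $\Sigma_\parallel$. It maps each eigenvector of $H_I$ in $\Sigma_\parallel$ to an eigenvector with the same eigenvalue. Since $E_\infty\notin\Lambda$, it maps $\Sigma_\parallel$ into itself, and so $\Hil_S\otimes W\ket{\psi_E}\subset\Sigma_\parallel$.

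Let $\ket{\chi}$ be the component of $W\ket{\psi_E}$ orthogonal to $\ket{\psi_E}$. Then $\ket{1}\otimes\ket{\chi}=\Theta\ket{\eta}$ for some $\ket{\eta}\in\Hil_S\otimes\mathcal{Y}$. Projecting the system on $\ket{2}$ gives $(\I\otimes\sqrt{\I+z_2O})\ket{\eta}=0$. Thus $\ket{\eta}=0$, and $W\ket{\psi_E}$ is proportional to $\ket{\psi_E}$.

\textit{Conclusion.} For $w=\pi_S(g_0)$, we absorb the phase in $W$ and obtain $(w\otimes W)V(t)=V(t)w$. All the $M_{s,t}$ would then be covariant under $g_0$. This contradicts Eq.~\eqref{eqn:kernel} and the choice of $Z$, proving (ii). For $w=\I$ and $W=e^{-iKs}$, we find that $\I\otimes e^{-iKs}$ multiplies all the $V(t)$ by one phase. This proves (iii).

\subsection{Proof of Proposition 4}
\label{app:stability}
Let $\ket{v_a}=(V_a\otimes\I)\ket{\Omega}$. The unit vector $\ket{\Psi}=\sum_a\ket{a}\otimes\ket{v_a}$ belongs to $\mathcal{K}\otimes\Hil_E$, where $\mathcal{K}=\C^m\otimes\Hil_S\otimes\Hil_S$. Its reduced state $\Gamma$ on $\mathcal{K}$ has the blocks $\Gamma_{ab}=\Tr_E\ket{v_a}\!\bra{v_b}$, and
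\begin{equation}
\label{eqn:blocks}
C(t)=\sum_{a,b}e^{-i(E_a-E_b)t}\,\Gamma_{ab},\qquad\sum_b\Gamma_{ab}=(Q_a\otimes\I)\Pi .
\end{equation}
Put $R_g=\I\otimes r_g$ and $\Delta=R_g\Gamma R_g^\dagger-\Gamma$.

\textit{Off-diagonal blocks.} For real frequencies $\omega_r$ separated by at least $\delta$, Montgomery and Vaughan \cite{Montgomery} proved that $\int_0^T|\sum_rc_re^{i\omega_rt}|^2dt\geq(T-2\pi/\delta)\sum_r|c_r|^2$. We apply this to each matrix element of $r_gC(t)r_g^\dagger-C(t)$. Since $\Lambda$ is non-resonant and $T\geq4\pi/\delta$,
\begin{equation}
\sum_{a\neq b}\|\Delta_{ab}\|_2^2\leq2\epsilon_g^2 .
\end{equation}

\textit{Diagonal blocks.} Let $F_a=\sum_{b\neq a}\Delta_{ab}$ and $\Pi^\perp=\I-\Pi$. By Eq.~\eqref{eqn:blocks} and $r_g\ket{\Omega}=\ket{\Omega}$, we have $\Delta_{aa}+F_a=((Q_a^g-Q_a)\otimes\I)\Pi$. As $Q_a^g-Q_a$ is traceless,
\begin{equation}
\Delta_{aa}\Pi^\perp=-F_a\Pi^\perp,\qquad\Pi\Delta_{aa}\Pi=-\Pi F_a\Pi .
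\end{equation}
The remaining block $\Pi^\perp\Delta_{aa}\Pi$ is the adjoint of $\Pi\Delta_{aa}\Pi^\perp$. Hence $\|\Delta_{aa}\|_2^2\leq2\|F_a\|_2^2\leq2(m-1)\sum_{b\neq a}\|\Delta_{ab}\|_2^2$. Summing all the blocks,
\begin{equation}
\|\Delta\|_2^2\leq4m\epsilon_g^2,\qquad\|\Delta\|_1\leq\sqrt{md^2}\,\|\Delta\|_2\leq2md\,\epsilon_g .
\end{equation}

\textit{The representation.} Let $\ket{\sqrt\Gamma}=\sum_i\sqrt\Gamma\ket{i}\otimes\ket{i}\in\mathcal{K}\otimes\mathcal{K}$. Both this vector and $\ket{\Psi}$ purify $\Gamma$, and $\dim\Hil_E\geq\dim\mathcal{K}$. So $\ket{\Psi}=(\I\otimes W)\ket{\sqrt\Gamma}$ for an isometry $W:\mathcal{K}\to\Hil_E$. Define $\pi_E(g)=W\overline{R_g}W^\dagger+\I-WW^\dagger$.

The Powers--St{\o}rmer inequality \cite{Powers} states that $\|\sqrt A-\sqrt B\|_2^2\leq\|A-B\|_1$ for $A,B\geq0$. It gives
\begin{equation}
\frac1d\sum_a\|U_gV_a-V_a\pi_S(g)\|_2^2=\big\|(R_g\otimes\pi_E(g))\ket{\Psi}-\ket{\Psi}\big\|^2=\|R_g\sqrt\Gamma R_g^\dagger-\sqrt\Gamma\|_2^2\leq2md\,\epsilon_g .
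\end{equation}
Eq.~\eqref{eqn:stable} follows from $V(t)=\sum_ae^{-iE_at}V_a$ and the Cauchy--Schwarz inequality.

\textit{Optimality of the exponent.} Let $P$ be a projector that does not commute with $\pi_S(g)$. Take $H_I=P\otimes\ket{1}\!\bra{1}$ and $\ket{\psi_E}=\sqrt{1-p}\ket{0}+\sqrt p\ket{1}$. Then $\Lambda=\{0,1\}$ and $\epsilon_g\leq2p$. Moreover $(V(0)-V(\pi))/2=\sqrt p\,P\otimes\ket{1}$. Projecting the output system on $\I-P$, we see that for any $\pi_E$ the supremum in Eq.~\eqref{eqn:stable} is at least $\sqrt p\,\|(\I-P)\pi_S(g)P\|$. The last norm is nonzero and independent of $p$.

\subsection{Proof of Proposition 5(i)}
\label{app:twirl}
The closure of $\pi_S(G)$ is a compact group. It acts on linear maps by $(\mathcal{T}_uM)[A]=uM[u^\dagger Au]u^\dagger$. By Carath\'eodory's theorem, the Haar average of $\mathcal{T}_u$ is a finite convex combination $\sum_kp_k\mathcal{T}_{u_k}$. Add a register $\ket{k}$ to the environment, and define
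\begin{equation}
V_a'=\sum_k\sqrt{p_k}\,\big[(u_k\otimes\I)V_au_k^\dagger\big]\otimes\ket{k},\qquad\ket{\psi_{E'}}=\ket{\psi_E}\otimes\sum_k\sqrt{p_k}\ket{k}.
\end{equation}
Then $\sum_aV_a'\ket{\varphi}=\ket{\varphi}\otimes\ket{\psi_{E'}}$. The maps $V_a'^\dagger(\,\cdot\otimes\I)V_b'=\sum_kp_k\mathcal{T}_{u_k}M_{ab}$ are covariant. For $a\neq b$ they vanish on $\I$, so the ranges of the $V_a'$ are orthogonal.

Let $\Hil_{E'}$ be the span of the $md^2$ vectors $(\bra{i}\otimes\I)V_a'\ket{j}$. \textbf{Theorem 1} gives a representation on $\Hil_{E'}$ with $U_gV_a'=V_a'\pi_S(g)$. The projector $P_a'$ on the range of $V_a'$ therefore commutes with $U_g$, and so does $H_I'=\sum_aE_aP_a'$. The new dilation has $V'(t)=\sum_ae^{-iE_at}V_a'$, and its dual map is $\sum_kp_k\mathcal{T}_{u_k}\phi^\dagger(t)=\phi^\dagger(t)$.

\subsection{Proof of Proposition 6}
\label{app:multi}
Eq.~\eqref{eqn:multi} extends to all real times by analyticity, and to shorter products by taking some $A_j=\I$. Let $\mathcal{M}$ be the $*$-algebra generated by all the $A(t)$, and let $\omega(X)=\Tr[(\I\otimes\rho_E)X]/d$. For a formal word $w=A_1(t_1)\cdots A_k(t_k)$, let $w^g=A_1^g(t_1)\cdots A_k^g(t_k)$.

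Shitov \cite{Shitov} proved that the algebra generated by any set of $D\times D$ matrices is spanned by the words of length at most $\ell=\lfloor2D\log_2D+4D\rfloor$. Our hypothesis gives $\omega(w^g)=\omega(w)$ for all words of length at most $2\ell+1$.

Let $(\eta,\ket{\xi})$ be the Gelfand--Naimark--Segal representation of $(\mathcal{M},\omega)$. On words of length at most $\ell$, set $u_g\eta(w)\ket{\xi}=\eta(w^g)\ket{\xi}$. Since $\omega((v^\dagger w)^g)=\omega(v^\dagger w)$ for such words $v,w$, this defines a continuous one-parameter unitary group. Likewise, $\omega((v^\dagger A(t)w)^g)=\omega(v^\dagger A(t)w)$ gives
\begin{equation}
\label{eqn:auto}
u_g\,\eta(A(t))\,u_g^\dagger=\eta(A^g(t)).
\end{equation}

The time translations $\tau_s(X)=U_I^\dagger(s)XU_I(s)$ are automorphisms of $\mathcal{M}$. They permute its finitely many minimal central projections continuously in $s$, so they fix each of them. Every central projection therefore commutes with $H_I$. It also commutes with $\mathcal{B}(\Hil_S)\otimes\I\subset\mathcal{M}$, so it acts on the environment only. Let $\hat q=\I\otimes q$ be the central projection with $\ker\eta=(\I-\hat q)\mathcal{M}$. Since $\omega(\I-\hat q)=0$, we have $q\rho_E=\rho_E$.

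The representation $\eta$ is faithful on $\hat q\mathcal{M}$. Hence Eq.~\eqref{eqn:auto} defines a continuous group of automorphisms of $\hat q\mathcal{M}$ through $\alpha_g(\hat qA(t))=\hat qA^g(t)$, and this group commutes with $\tau_s$. Derivations of a direct sum of matrix algebras are inner, so $\alpha_g(X)=e^{-igJ}Xe^{igJ}$ for a Hermitian $J\in\hat q\mathcal{M}$. We make $J$ unique by requiring zero trace in each block.

The operator $\tau_s(J)$ generates the same automorphisms and obeys the same normalization. Thus $\tau_s(J)=J$, i.e., $[H_I,J]=0$. Finally, $\alpha_g(A\otimes q)=A^g\otimes q$ shows that $J-J_S\otimes q$ commutes with all system operators. Therefore $J=J_S\otimes q+\I\otimes J_E$ with $J_E=qJ_Eq$ Hermitian, and Eq.~\eqref{eqn:noether} follows.

\end{document}
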